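\documentclass{article}
\usepackage[english]{babel}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norme}[1]{\left\| #1 \right\|_\infty}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mup}{\mu_{n,T}^+}
\newcommand{\mt}{\widetilde m}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of self-organized criticality\\ in a planar Ising model with feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forien introduced a planar Ising model in a box of side~$n$ whose temperature
is the function~$m^2/n^{2a}$ of the magnetization~$m$. He showed that,
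for~$81/41<a<2$, this temperature concentrates exponentially fast around the
critical one. We give a short proof of his theorem, valid for~$3/2\leqslant a<2$.
It needs no near-critical estimate. Apart from standard correlation
inequalities and representations, it uses only the exponential decay of
correlations above the critical temperature and the absence of spontaneous
magnetization at that temperature.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and the convergence theorem}

Let~$\Lambda(n)\subset\Z^2$ be the square box of side~$n$, and let~$\mup$ be the
Ising measure in this box at temperature~$T$, with~$+$ boundary condition (see
section~\ref{sec_defs}). Given~$a>0$, attach to each spin configuration~$\sigma$
the temperature
$$T_n(\sigma)\ =\ \frac{m(\sigma)^2}{n^{2a}}\,,
\qquad\text{where}\qquad m(\sigma)\ =\ \sum_{x\in\Lambda(n)}\sigma_x\,.$$
The model of Forien~\cite{For21} is the probability measure
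$$\mu_n(\sigma)\ =\ \frac{1}{Z_n}\,\mu^+_{n,T_n(\sigma)}(\sigma)\,,
\qquad\text{where}\qquad Z_n\ =\ \sum_\sigma\mu^+_{n,T_n(\sigma)}(\sigma)\,.$$
Although the critical temperature~$T_c=2/\ln(1+\sqrt2)$ appears nowhere in this
definition, the model selects it.

\begin{theorem}
\label{thm_main}
Let~$3/2\leqslant a<2$. For every~$\varepsilon>0$,
$$\limsup_{n\to\infty}\,\frac1n\,\ln\mu_n\big(\,\abs{T_n-T_c}\geqslant\varepsilon\,\big)\ <\ 0\,.$$
In particular, under~$\mu_n$, the variable~$T_n$ converges in law to~$T_c$.
\end{theorem}

For~$81/41<a<2$, this is the main theorem of~\cite{For21}. Theorem~2 of that
article reaches~$31/16<a<2$ under a finite-size scaling hypothesis.
Theorem~\ref{thm_main} shows that the hypothesis can be dropped.

\subsection{Earlier work}

The term self-organized criticality, due to Bak, Tang and
Wiesenfeld~\cite{BTW87}, refers to systems which become critical without any
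tuning. Letting the control parameter depend on the configuration is one way to
produce such systems. This was carried out rigorously by Cerf and
Gorny~\cite{CG16} for the Curie--Weiss model, by Cerf and Forien~\cite{CF19} for
Bernoulli percolation, and by Forien~\cite{For21} for the planar Ising model.

The hard part of~\cite{For21} is a lower bound on~$Z_n$. There, the finite-size
scaling theorems of Cerf and Messikh~\cite{CM11} locate a temperature, tending
to~$T_c$, at which the magnetization is of order~$n^a$. The random-cluster
configuration is then cut with the help of a graph separation lemma
from~\cite{CF19}, and the contribution of the remaining clusters is cancelled
exactly, one cluster size at a time. None of these three steps is needed here.
We do keep two ideas from~\cite{For21}: the reduction recalled in
section~\ref{sec_outline}, and the device of detaching part of the boundary
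cluster in order to give it the spin~$-$.

Several other ingredients have predecessors. Our use of the GHS inequality is
classical; see~\cite{CGN14} and the references there. At a fixed~$T<T_c$, large
deviation bounds of surface order for the magnetization are well
known~\cite{Sch87,CCS87,Iof95,CoM04}, and so are much finer local
estimates~\cite{IS98}. We do not use these results, but prove directly the rough
bound that we need, uniformly in~$T$. For this we pass from the box to a single
row, an old device which we associate with~\cite{Sch87,CCS87}.
Lemma~\ref{lem_product} is a standard exploration argument, of the kind found
in~\cite{BC96} and in lemma~5 of~\cite{For21}. Finally, reversing spins one by
one along a sweep of the box is the idea behind the canonical path bounds for
Glauber dynamics~\cite{Mar94}, and counting preimages is the usual way to
estimate the cost of closing edges, as in~\cite{CP00}.

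\subsection{Outline of the proof}
\label{sec_outline}

Write~$T(b)=b^2/n^{2a}$. The temperature~$T_n$ is constant on the
event~$\{m=b\}$, so that
\begin{equation}
\label{eq_reduction}
\mu_n(m=b)\ =\ \frac{1}{Z_n}\,\mu^+_{n,T(b)}(m=b)
\qquad\text{and}\qquad
Z_n\ =\ \sum_{b=-n^2}^{n^2}\mu^+_{n,T(b)}(m=b)\,.
\end{equation}
It is therefore enough to show that~$\mu^+_{n,T(b)}(m=b)$ is exponentially small
in~$n$ when~$T(b)$ stays away from~$T_c$, and that~$Z_n$ is not. The upper bounds
are proved in section~\ref{sec_high} for~$T>T_c$ and in section~\ref{sec_low}
for~$T<T_c$. The lower bound is proved in section~\ref{sec_Z}, and
section~\ref{sec_concl} puts the three together.

\subsection{Idea of the lower bound on the partition function}

We only need~$Z_n\geqslant e^{-\eta n}$, for each fixed~$\eta>0$ and~$n$ large. So
there is no need to let the temperature approach~$T_c$ as~$n$ grows. We keep it in
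a fixed interval below~$T_c$, chosen according to~$\eta$. The magnetization is then
of order~$n^2$, far above the target value~$b$, which is of order~$n^a$.

We now reverse the spins of the boundary cluster, one site after another. The
magnetization goes down by steps of~$2$ and ends below~$b$, so at some moment it
is exactly~$b$. To stop at that moment, we must close the open edges which join
the reversed part of the cluster to the rest of it. Near~$T_c$ the boundary
cluster has a small density. With a suitable order of the sites, the number of
these edges is a small multiple of~$n$, and closing them is cheap enough.

\section{Notations and classical facts}
\label{sec_defs}

\subsection{Boxes and Ising measures}

Throughout,~$n\geqslant3$ and~$\Lambda=\Lambda(n)=[-n/2,n/2)^2\cap\Z^2$. We
write~$E_n$ for the set of nearest-neighbour edges of~$\Lambda$,
and~$\partial\Lambda$ for the set of sites of~$\Lambda$ with a neighbour
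outside~$\Lambda$. For~$A\subset\Z^2$, the set~$\partial^eA$ consists of the edges
with exactly one endpoint in~$A$.

For~$T>0$, the measure~$\mup$ is carried by the~$\sigma\in\{-1,+1\}^\Lambda$ equal
to~$+1$ on~$\partial\Lambda$, and gives them a weight proportional
to~$\exp\big(T^{-1}\sum_{\{x,y\}\in E_n}\sigma_x\sigma_y\big)$. The
measure~$\mu^+_{n,0}$ is the point mass at the all-plus configuration.
For~$r\geqslant1$, we denote the mean spin at the centre of~$\Lambda(2r+1)$ by
$$\theta_r(T)\ =\ \mu^+_{2r+1,T}(\sigma_0)\,.$$
For a finite subgraph~$G$ of~$\Z^2$ and a field~$g=(g_y)$ on its vertices,
$\langle\cdot\rangle_{G,T,g}$ is the expectation for the Ising model on~$G$ with
free boundary condition, whose weights are
$\exp\big(T^{-1}\sum_{\{x,y\}}\sigma_x\sigma_y+\sum_yg_y\sigma_y\big)$. The
index~$g$ is omitted when~$g=0$.

\subsection{Classical results on the Ising model}

\begin{proposition}
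\label{prop_classical}
The following statements hold.
\begin{enumerate}
\item[(a)] If~$x+\Lambda(2r+1)\subset\Lambda(n)$, then~$\mup(\sigma_x)\leqslant\theta_r(T)$.
\item[(b)] If~$g\geqslant0$, then
$\langle\sigma_x\rangle_{G,T,g}\leqslant\sum_yg_y\langle\sigma_x\sigma_y\rangle_{G,T}$.
\item[(c)] For every~$T_0>T_c$, there is~$c>0$ such
that~$\langle\sigma_x\sigma_y\rangle_{G,T}\leqslant e^{-c\norme{x-y}}$ for
all~$T\geqslant T_0$, all finite subgraphs~$G$ of~$\Z^2$ and all vertices~$x,y$ of~$G$.
\item[(d)] We have~$\theta_r(T_c)\to0$ as~$r\to\infty$.
\end{enumerate}
\end{proposition}

Point~(a) is monotonicity in the volume~\cite[chapter~3]{FV17}. Point~(b) follows
from the GHS inequality~\cite{GHS70}: the
function~$s\mapsto\langle\sigma_x\rangle_{G,T,sg}$ is concave on~$[0,\infty)$ and
vanishes at~$0$, so it lies below its tangent at~$0$. Point~(c) is the exponential
decay of correlations above~$T_c$~\cite{ABF87,DT16}, made uniform in~$G$ and~$T$ by
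Griffiths' inequalities. Point~(d) says that the spontaneous magnetization
vanishes at~$T_c$~\cite{Yan52}; see also~\cite{DHN11}.

\subsection{The Edwards--Sokal coupling}

The material of this section and the next can be found in chapters~1 and~6
of~\cite{Gri06}. Let~$T>0$ and~$\lambda=\lambda(T)=e^{2/T}-1$. A percolation
configuration is a set~$\omega\subset E_n$ of \emph{open} edges, and its clusters
are the connected components of~$(\Lambda,\omega)$. A pair~$(\omega,\sigma)$ is
\emph{compatible} if~$\sigma$ is constant on each cluster and equal to~$+1$
on~$\partial\Lambda$. The Edwards--Sokal measure~$\Proba=\Proba_{n,T}$ is the
probability measure on compatible pairs such that
\begin{equation}
\label{eq_ES}
\Proba(\omega,\sigma)\ \propto\ \lambda^{\abs{\omega}}\,.
\end{equation}
We write~$\Esp$ for its expectation. Under~$\Proba$, the law of~$\sigma$ is~$\mup$.

Let~$\M=\M(\omega)$ be the union of the clusters which meet~$\partial\Lambda$. We
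call it the \emph{boundary cluster}, and we call the other clusters \emph{inner}.
Given~$\omega$, the spins are~$+1$ on~$\M$ and the inner clusters carry independent
uniform signs. In particular~$\Proba(x\in\M)=\mup(\sigma_x)$. Moreover, reversing
all the spins outside~$\M$ preserves~$\Proba$, and therefore
\begin{equation}
\label{eq_sym}
\mt\ :=\ 2\abs{\M}-m\quad\text{has the same law as}\quad m\,.
\end{equation}

\subsection{Duality}
\label{sec_duality}

The free random-cluster measure~$\phi_{G,T}$ on a finite graph~$G$ gives to a set
of edges~$\xi$ a weight proportional to~$\lambda(T)^{\abs{\xi}}2^{k(\xi)}$,
where~$k(\xi)$ is its number of clusters. It
satisfies~$\phi_{G,T}(u\leftrightarrow v)=\langle\sigma_u\sigma_v\rangle_{G,T}$,
where~$u\leftrightarrow v$ means that~$u$ and~$v$ are in the same cluster.

Let~$G^\star$ be the square grid formed by the centres of the~$(n-1)^2$ unit faces
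of~$\Lambda$. Its edges cross the edges of~$E_n$ which are not contained
in~$\partial\Lambda$. Let~$\omega^\star$ be the set of edges of~$G^\star$ which
cross a closed edge. Under~$\Proba_{n,T}$, the law of~$\omega^\star$
is~$\phi_{G^\star,T^\star}$, where~$\lambda(T)\lambda(T^\star)=2$. The
map~$T\mapsto T^\star$ is decreasing, and it fixes~$T_c$
because~$\lambda(T_c)=\sqrt2$.

\section{Exponential bound above the critical temperature}
\label{sec_high}

At high temperature, the magnetization has Gaussian tails, which gives the
following bound.

\begin{lemma}
\label{lem_high}
For every~$T_0>T_c$, there is~$\chi\geqslant1$ such that, for all~$n$ and
all~$T\geqslant T_0$,
$$\mup\big(\,\abs{m}\geqslant n^{3/2}\,\big)\ \leqslant\ 2\exp\left(-\frac{n}{2\chi}+6\sqrt n\right)\,.$$
\end{lemma}

\begin{proof}
Take~$c$ from proposition~\ref{prop_classical}(c) and
let~$\chi=\sum_{x\in\Z^2}e^{-c\norme{x}}$. For~$h\geqslant0$,
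set~$\psi(h)=\ln\mup(e^{hm})$. Under the measure~$\mup$ tilted by~$e^{hm}$, the
spins in~$V=\Lambda\setminus\partial\Lambda$ form a free Ising model in the
field~$g_y=h+d_y/T$, where~$d_y$ is the number of neighbours of~$y$
in~$\partial\Lambda$. Since~$\sum_{y\in V}d_y\leqslant4n$ and~$T>2$, points~(b)
and~(c) of proposition~\ref{prop_classical} give
$$\psi'(h)\ =\ \abs{\partial\Lambda}+\sum_{x\in V}\langle\sigma_x\rangle_{V,T,g}
\ \leqslant\ 4n+\chi\sum_{y\in V}g_y\ \leqslant\ \chi\big(6n+hn^2\big)\,.$$
Hence~$\psi(h)\leqslant\chi(6nh+n^2h^2/2)$. Markov's inequality
with~$h=1/(\chi\sqrt n)$ yields
$$\mup\big(\,m\geqslant n^{3/2}\,\big)\ \leqslant\ \exp\left(-\frac{n}{2\chi}+6\sqrt n\right)\,.$$
As~$-m\leqslant\mt$, the same bound holds for~$-m$, by~\eqref{eq_sym}.
\end{proof}

\section{Exponential bound below the critical temperature}
\label{sec_low}

This section establishes the following estimate, which will also serve in
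section~\ref{sec_Z}.

\begin{lemma}
\label{lem_low}
For every~$T_0\in(0,T_c)$, there is~$\delta>0$ such that, for all~$n$ and
all~$T\in[0,T_0]$,
$$\mup\big(\,m\leqslant\delta n^2\,\big)\ \leqslant\ e^{-\delta n}\,.$$
\end{lemma}

The case~$T=0$ is trivial, so we take~$0<T\leqslant T_0$.
Then~$T^\star\geqslant T_0^\star>T_c$, and we let~$c>0$ be the constant which
proposition~\ref{prop_classical}(c) associates with~$T_0^\star$. We will bound the
Laplace transform of the magnetization of one row.

\subsection{Connections in distinct dual clusters}

\begin{lemma}
\label{lem_product}
Let~$u_1,w_1,\ldots,u_k,w_k$ be vertices of~$G^\star$. The probability
that~$u_j\leftrightarrow w_j$ in~$\omega^\star$ for every~$j$,
with~$u_1,\ldots,u_k$ in distinct clusters of~$\omega^\star$, is at
most~$\prod_je^{-c\norme{u_j-w_j}}$.
\end{lemma}

\begin{proof}
Condition on the clusters of~$u_1,\ldots,u_{k-1}$, and let~$D$ be their union.
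If~$u_k$ or~$w_k$ is in~$D$, the event fails. Otherwise, as no edge
of~$\omega^\star$ leaves~$D$, the weights factorize, and the configuration
on~$G^\star\setminus D$ has law~$\phi_{G^\star\setminus D,T^\star}$. It
connects~$u_k$ to~$w_k$ with probability at most~$e^{-c\norme{u_k-w_k}}$. The result
follows by induction on~$k$.
\end{proof}

\subsection{Decomposition of a row}

Let~$R=\{x_1,\ldots,x_n\}$ be a row of~$\Lambda$, numbered from left to right, which
is neither the top nor the bottom one. For~$1\leqslant i<n$, let~$v_i$ be the centre
of the face just above the edge~$\{x_i,x_{i+1}\}$.

\begin{lemma}
\label{lem_row}
For every~$\omega$, the set~$R\setminus\M$ can be partitioned into non-empty
sets~$U_1,\ldots,U_k$ such that:
\begin{enumerate}
\item[(i)] $k\leqslant\abs{R\cap\M}$;
\item[(ii)] each inner cluster meets at most one of the sets~$U_j$;
\item[(iii)] there are integers~$i_j$ and~$d_j\geqslant\abs{U_j}$
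with~$v_{i_j}\leftrightarrow v_{i_j+d_j}$ in~$\omega^\star$, the
vertices~$v_{i_1},\ldots,v_{i_k}$ being in distinct clusters of~$\omega^\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call \emph{hole} a connected component of~$\Lambda\setminus\M$ in the
lattice~$\Z^2$. The complement of a hole~$O$ is connected,
because~$\M\cup(\Z^2\setminus\Lambda)$ is connected and every other hole is adjacent
to~$\M$. Thus~$\partial^eO$ is a minimal cut, and its dual edges form a circuit.
Every edge of~$\partial^eO$ joins~$O$ to~$\M$ and so is closed. Hence this circuit
lies in one cluster of~$\omega^\star$.

Declare two sites of~$R\setminus\M$ equivalent if the circuits of their holes lie in
the same cluster of~$\omega^\star$, and let~$U_1,\ldots,U_k$ be the classes. An inner
cluster is contained in a hole, which gives~(ii). Let~$x_{i_j+1}$ and~$x_{i_j+d_j}$
be the leftmost and rightmost sites of~$U_j$, so that~$d_j\geqslant\abs{U_j}$. Two
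adjacent sites outside~$\M$ are in the same hole, and~$x_1,x_n\in\M$.
Therefore~$x_{i_j}$ and~$x_{i_j+d_j+1}$ belong to~$\M$. The sites~$x_{i_j}$ are
distinct, which gives~(i). Finally, the edges~$\{x_{i_j},x_{i_j+1}\}$
and~$\{x_{i_j+d_j},x_{i_j+d_j+1}\}$ each leave a hole which meets~$U_j$. So~$v_{i_j}$
and~$v_{i_j+d_j}$ lie in the dual cluster which defines~$U_j$, and~(iii) follows.
\end{proof}

\subsection{From one row to the whole box}

\begin{proof}[Proof of lemma~\ref{lem_low}]
Fix an integer~$L$ so large that
$$\frac{2}{L^2}\ \leqslant\ \frac c2
\qquad\text{and}\qquad
\sum_{d\geqslant L}e^{-cd/2}\ \leqslant\ \frac1{4L^3}\,,$$
and put~$h=1/L^2$. We claim that, for every row~$R$, the
sum~$m_R=\sum_{x\in R}\sigma_x$ satisfies
\begin{equation}
\label{eq_row}
\Esp\big(e^{-hm_R}\big)\ \leqslant\ e^{-n/(4L^3)}\,.
\end{equation}
This is clear for the top and bottom rows, where~$m_R=n$. For any other row, apply
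lemma~\ref{lem_row} and set
$$N\ =\ \abs{R\cap\M}\,,\qquad W\ =\ \sum_{j\,:\,\abs{U_j}\geqslant L}\abs{U_j}\,.$$
By~(i), we have~$n\leqslant N+(L-1)k+W\leqslant LN+W$. By~(ii) and the
inequality~$\cosh s\cosh t\leqslant\cosh(s+t)$ for~$s,t\geqslant0$, we have
$$\Esp\big(e^{-hm_R}\,\big|\,\omega\big)
\ =\ e^{-hN}\prod_{C\text{ inner}}\cosh\big(h\abs{C\cap R}\big)
\ \leqslant\ e^{-hN}\prod_{j=1}^k\cosh\big(h\abs{U_j}\big)\,.$$
We use~$\cosh s\leqslant e^{s^2/2}$ when~$\abs{U_j}<L$, and~$\cosh s\leqslant e^s$
otherwise. This gives
\begin{equation}
\label{eq_cond}
\Esp\big(e^{-hm_R}\,\big|\,\omega\big)
\ \leqslant\ \exp\left(-h\,\frac{n-W}{L}+\frac{h^2Ln}{2}+hW\right)
\ \leqslant\ \exp\left(-\frac{n}{2L^3}+\frac{cW}{2}\right)\,.
\end{equation}
Now sum over the possible families of pairs~$(i_j,d_j)$ which~(iii) attaches to the
sets with~$\abs{U_j}\geqslant L$. By lemma~\ref{lem_product},
$$\Esp\big(e^{cW/2}\big)
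\ \leqslant\ \sum_{I\subset\{1,\ldots,n-1\}}\ \prod_{i\in I}\ \sum_{d\geqslant L}e^{cd/2}e^{-cd}
\ \leqslant\ \left(1+\frac1{4L^3}\right)^n\ \leqslant\ e^{n/(4L^3)}\,.$$
Together with~\eqref{eq_cond}, this proves~\eqref{eq_row}.

Since~$m/n$ is the average of~$m_R$ over the~$n$ rows, convexity
gives~$\Esp(e^{-hm/n})\leqslant e^{-n/(4L^3)}$. By Markov's inequality,
$$\mup\left(\,m\leqslant\frac{n^2}{8L}\,\right)\ \leqslant\ e^{-n/(8L^3)}\,,$$
and the lemma holds with~$\delta=1/(8L^3)$.
\end{proof}

\section{Subexponential lower bound on the partition function}
\label{sec_Z}

The last estimate concerns the denominator in~\eqref{eq_reduction}.

\begin{lemma}
\label{lem_Z}
For every~$a\in(1,2)$, we have~$\displaystyle\liminf_{n\to\infty}\,\frac1n\ln Z_n\geqslant0$.
\end{lemma}

We fix an integer~$K\geqslant1$, which will be sent to infinity after~$n$.

\subsection{Choice of the temperature and of a good event}

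By proposition~\ref{prop_classical}(d), there is~$r\geqslant1$
with~$\theta_r(T_c)<1/(4K^2)$. The functions~$\theta_r$ and~$\lambda$ are continuous,
and~$\lambda(T_c)=\sqrt2$. So we can fix~$0<T_1<T_0<T_c$ such that
\begin{equation}
\label{eq_choice}
\forall\,T\in[T_1,T_0]\qquad\theta_r(T)\ \leqslant\ \frac1{4K^2}
\quad\text{and}\quad\lambda(T)\ \leqslant\ 2\,.
\end{equation}
Let~$\delta$ be given by lemma~\ref{lem_low} for this~$T_0$. For~$n$ large, the
interval~$[n^a\sqrt{T_1},\,n^a\sqrt{T_0}]$ contains an integer~$b$ with the same
parity as~$n^2$, and since~$1<a<2$ we have
\begin{equation}
\label{eq_b}
4rn\ \leqslant\ b\ \leqslant\ \delta n^2\,.
\end{equation}
From now on,~$\Proba$ is the Edwards--Sokal measure at the
temperature~$T(b)\in[T_1,T_0]$. By~\eqref{eq_reduction}, we
have~$Z_n\geqslant\Proba(m=b)$.

Let~$B=\{x:x+\Lambda(2r+1)\subset\Lambda\}$. This square is disjoint
from~$\partial\Lambda$, and~$\abs{\Lambda\setminus B}\leqslant4rn$. Cut it into at
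most~$K$ horizontal strips, each made of at most~$\lceil n/K\rceil$ rows. Let~$F$ be
the union of the sets~$\partial^eS$ over the strips~$S$, so
that~$\abs{F}\leqslant4Kn$. Let~$X$ be the number of edges of~$F$ with both endpoints
in~$\M$, and consider the event
$$\G\ =\ \big\{\,m\geqslant b,\quad\mt\geqslant b,\quad X\leqslant2n/K\,\big\}\,.$$

\begin{lemma}
\label{lem_good}
For~$n$ large,~$\Proba(\G)\geqslant1/4$.
\end{lemma}

\begin{proof}
Every edge of~$F$ has an endpoint~$x\in B$, and~$\Proba(x\in\M)\leqslant1/(4K^2)$ by
proposition~\ref{prop_classical}(a) and~\eqref{eq_choice}.
Thus~$\Esp(X)\leqslant n/K$, and~$\Proba(X>2n/K)\leqslant1/2$. By
lemma~\ref{lem_low},~\eqref{eq_sym} and~\eqref{eq_b}, each of the two other conditions
fails with probability at most~$e^{-\delta n}$.
\end{proof}

\subsection{Sweeping the boundary cluster}

We list the sites of~$B$ strip by strip, from the bottom up. Within a strip, we list
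them column by column from left to right, each column being read upwards. Let~$A_k$ be
the set of the first~$k$ sites, for~$0\leqslant k\leqslant\abs{B}<n^2$ (see
figure~\ref{fig_sweep}). Every row and every column of~$\Lambda$ meets~$A_k$ in an
interval. Moreover, an edge of~$\partial^eA_k\setminus F$ lies inside the only strip
which is partly filled. There is at most one such horizontal edge in each row of this
strip, and at most one such vertical edge. Hence, for~$n\geqslant2K$,
\begin{equation}
\label{eq_cut}
\abs{\partial^eA_k}\ \leqslant\ 4n
\qquad\text{and}\qquad
\abs{\partial^eA_k\setminus F}\ \leqslant\ \lceil n/K\rceil+1\ \leqslant\ 2n/K\,.
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[gray!30] (0,0) -- (4,0) -- (4,1.6) -- (2.5,1.6) -- (2.5,2) -- (2.35,2)
  -- (2.35,2.4) -- (0,2.4) -- cycle;
\draw (-0.3,-0.3) rectangle (4.3,4.3);
\draw[blue,dashed] (0,0) rectangle (4,4);
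\foreach \y in {0.8,1.6,2.4,3.2} {\draw[blue,dashed] (0,\y) -- (4,\y);}
\draw[red,ultra thick] (2.5,1.6) -- (2.5,2) -- (2.35,2) -- (2.35,2.4);
\draw[->] (2.65,2) -- (3.3,2);
\draw (1.2,1.2) node{$A_k$};
\draw[blue] (3.5,3.45) node{$F$};
\draw (4.6,4) node{$\Lambda$};
\end{tikzpicture}
\end{center}
\caption{\label{fig_sweep}Whatever~$k$, the boundary of~$A_k$ follows the fixed
set~$F$ (dashed), except for a piece of length about~$n/K$ (thick).}
\end{figure}

Given a compatible pair~$(\omega,\sigma)$, let~$\sigma^k$ be obtained from~$\sigma$ by
reversing the spins in~$A_k\cap\M(\omega)$. Let~$H_k$ be the set of open edges
of~$\partial^eA_k$ whose endpoints are in~$\M(\omega)$.

\begin{lemma}
\label{lem_sweep}
Let~$n$ be large and~$(\omega,\sigma)\in\G$. There is~$k$ such that~$m(\sigma^k)=b$,
$\abs{H_k}\leqslant4n/K$, and the pair~$(\omega\setminus H_k,\,\sigma^k)$ is compatible.
\end{lemma}

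\begin{proof}
The sequence~$m(\sigma^k)=m-2\abs{A_k\cap\M}$ starts from~$m\geqslant b$ and decreases
by steps of~$0$ or~$2$. By~\eqref{eq_b}, its last term is
$$m-2\abs{B\cap\M}\ \leqslant\ m-2\abs{\M}+8rn\ =\ 8rn-\mt\ \leqslant\ 2b-b\ =\ b\,.$$
Since~$m\equiv n^2\equiv b$ modulo~$2$, it takes the value~$b$ for some~$k$.
By~\eqref{eq_cut}, we have~$\abs{H_k}\leqslant X+2n/K\leqslant4n/K$. Finally, the spins
on~$\partial\Lambda$ are unchanged, and the open edges with exactly one reversed
endpoint are precisely those of~$H_k$. So the new pair is compatible.
\end{proof}

\subsection{The cost of the sweep}

\begin{proof}[Proof of lemma~\ref{lem_Z}]
For each~$(\omega,\sigma)\in\G$, take the smallest~$k$ given by lemma~\ref{lem_sweep}.
Let~$\G_{k,H}$ be the set of the pairs in~$\G$ for which this index is~$k$ and~$H_k=H$.
On~$\G_{k,H}$, the map
$$(\omega,\sigma)\ \longmapsto\ (\omega\setminus H,\,\sigma^k)$$
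is injective: adding back~$H$ gives~$\omega$, hence~$\M(\omega)$, hence~$\sigma$. It
takes its values in~$\{m=b\}$. By~\eqref{eq_ES} and~\eqref{eq_choice}, it divides the
probability of each pair by~$\lambda^{\abs{H}}\leqslant2^{\abs{H}}$. Therefore
$$\Proba(\G_{k,H})\ \leqslant\ 2^{\abs{H}}\,\Proba(m=b)\ \leqslant\ 2^{\abs{H}}Z_n\,.$$
There are at most~$n^2$ values of~$k$. For each of them,~\eqref{eq_cut} gives
$$\sum_{\substack{H\subset\partial^eA_k\\ \abs{H}\leqslant4n/K}}2^{\abs{H}}
\ \leqslant\ K^{4n/K}\sum_{H\subset\partial^eA_k}\left(\frac2K\right)^{\abs{H}}
\ \leqslant\ K^{4n/K}\left(1+\frac2K\right)^{4n}
\ \leqslant\ \big(e^2K\big)^{4n/K}\,.$$
Summing over~$k$ and~$H$ and using lemma~\ref{lem_good}, we
obtain~$1/4\leqslant n^2(e^2K)^{4n/K}Z_n$ for~$n$ large. Thus
$$\liminf_{n\to\infty}\,\frac1n\ln Z_n\ \geqslant\ -\frac{4(2+\ln K)}{K}\,,$$
and it remains to let~$K\to\infty$.
\end{proof}

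\section{Conclusion}
\label{sec_concl}

The theorem now follows from lemmas~\ref{lem_high},~\ref{lem_low} and~\ref{lem_Z}.

\begin{proof}[Proof of theorem~\ref{thm_main}]
Let~$3/2\leqslant a<2$. We may assume that~$0<\varepsilon<T_c$. Take~$\chi$ from
lemma~\ref{lem_high} with~$T_0=T_c+\varepsilon$, and~$\delta$ from lemma~\ref{lem_low}
with~$T_0=T_c-\varepsilon$.

If~$T(b)\geqslant T_c+\varepsilon$, then~$\abs{b}\geqslant n^a\sqrt{T_c}\geqslant n^{3/2}$.
If~$T(b)\leqslant T_c-\varepsilon$, then~$\abs{b}\leqslant n^a\sqrt{T_c}\leqslant\delta n^2$
for~$n$ large. Summing~\eqref{eq_reduction} over these values of~$b$, we get, for~$n$ large,
$$\mu_n\big(\,\abs{T_n-T_c}\geqslant\varepsilon\,\big)
\ \leqslant\ \frac{2n^2+1}{Z_n}\,\max\Big(2e^{-n/(2\chi)+6\sqrt n},\ e^{-\delta n}\Big)\,.$$
By lemma~\ref{lem_Z}, it follows that
$$\limsup_{n\to\infty}\,\frac1n\,\ln\mu_n\big(\,\abs{T_n-T_c}\geqslant\varepsilon\,\big)
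\ \leqslant\ -\min\left(\frac1{2\chi},\,\delta\right)\ <\ 0\,,$$
as claimed.
\end{proof}

\end{document}
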